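\documentclass[aps,physrev,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Determining what the Sano--Sawada spectrum measures, with application to \textit{C. elegans} locomotion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Swimming \textit{C. elegans} have been reported to be hyperchaotic and dissipative, because the Sano--Sawada algorithm gives two positive exponents and a strongly negative one that are stable in the embedding dimension $d$ and the neighborhood size $\eps$. We prove three theorems on what this algorithm returns for noise-free data from an $m$-dimensional system. First, for every $d\ge m$ and under general nondegeneracy conditions, the small-neighborhood exponents interlace an explicit list of sums of true exponents. This gives tests for hyperchaos and dissipativity that do not require identifying the spurious exponents. Second, for analytic volume-preserving systems, the infinite-time exponents converge as $\eps\to0$ outside a set of finite logarithmic length. Every finite limiting exponent therefore has a plateau, whether or not it is genuine. Third, we construct systems on which the algorithm returns prescribed sums as $d$ grows. One has a single positive exponent, yet reproduces the reported values $0.860$, $0.389$ and $-3.451\ \mathrm{s}^{-1}$ at $d=7$ to any accuracy. Another preserves volume and has a single positive exponent, yet appears both hyperchaotic and dissipative.
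\end{abstract}

\maketitle

\section{Introduction}

The locomotion of \textit{Caenorhabditis elegans} is one of the few animal behaviors for which a Lyapunov spectrum has been estimated. Tzepos and Magnes \cite{tm} applied the Sano--Sawada algorithm \cite{sano,er} to a delay embedding of an optical signal from swimming worms. They found two positive exponents and a strongly negative one, and concluded that the motion is hyperchaotic and dissipative. For crawling worms, two positive exponents were found by Ahamed \textit{et al.} \cite{ahamed} and, using reservoir computing, by Kawano \textit{et al.} \cite{kawano}.

Such conclusions depend on knowing which exponents are genuine. An $m$-dimensional system embedded in $\R^d$ yields $d-m$ spurious ones, and these can exceed the largest true exponent \cite{dg}. Reference~\cite{tm} accepts an exponent if it appears at small $d$, persists as $d$ grows, and has a plateau in the neighborhood size $\eps$. Other approaches reverse time \cite{parlitz}, use covariant vectors \cite{yrk}, or adapt the algorithm to the tangent space \cite{mm2}.

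The closest theory of the unmodified algorithm is due to Sauer, Tempkin and Yorke \cite{sty,ty,thesis}. They found that the fitted matrices match higher Taylor coefficients of the dynamics, an idea that we use throughout. The limiting matrices have exponents $\lambda,2\lambda,\dots,d\lambda$ when $m=1$. When $(m,d)=(2,5)$, their exponents are the two true ones and the three pairwise sums. Reference~\cite{thesis} also constructs these matrices for $m=2$ and $d=9,14,\dots$. In all these cases $d$ equals the number of Taylor coefficients up to some order, which fails at $d=7$ for every $2\le m\le6$. Moreover, Lyapunov exponents are discontinuous functions of the matrices \cite{bochi}, so the exponents of the limit need not be the limit of the computed exponents.

Our main result treats every $m$ and every $d\ge m$. It bounds each true exponent between two computed ones. For analytic volume-preserving systems we also exchange the two limits, with no hyperbolicity assumption. Finally, we show by explicit examples that the stability checks of Ref.~\cite{tm} accept spurious exponents. The work is theoretical. It reports no new measurements and does not decide whether the worm is hyperchaotic.

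Section II describes the system. Section III sets up the theory, and Section IV defines the algorithm. Section V states and proves the results. Section VI applies them to the worm, and Section VII concludes.

\section{Physical System}

In Ref.~\cite{tm}, a photodiode samples one point of the diffraction pattern of a swimming worm at $1.1$ kHz for 40--60 s. The values reported at $d=7$, averaged over nine worms, are $0.860$, $0.389$ and $-3.451\ \mathrm{s}^{-1}$.

We keep the working hypothesis of that paper, namely that the signal is a smooth observable of a deterministic system. Let $f$ be a smooth diffeomorphism of a compact $m$-dimensional manifold $M$, advancing the state by one sample. Let $\mu$ be an ergodic probability measure without atoms, with support $K$. The signal is $h(f^nx)$ for a smooth function $h:M\to\R$. Exponents are per iteration unless units are given.

\section{Theory}

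\subsection{Lyapunov Spectra and Their Sums}

Let $\lambda_1\ge\dots\ge\lambda_m$ be the Lyapunov exponents of $(f,\mu)$. The system is hyperchaotic if $\lambda_2>0$ and dissipative if $\sum_i\lambda_i<0$.

For a multi-index $\alpha$ of nonnegative integers, write $|\alpha|=\sum_i\alpha_i$ and $\alpha\cdot\lambda=\sum_i\alpha_i\lambda_i$. The number of multi-indices with $1\le|\alpha|\le l$ is
\begin{equation}
D_l=\binom{m+l}{l}-1 .
\end{equation}
Let $\rho^l_1\ge\dots\ge\rho^l_{D_l}$ be the corresponding sums $\alpha\cdot\lambda$, with multiplicity. Thus $\rho^1_j=\lambda_j$.

These sums form a Lyapunov spectrum themselves. Let $\mathcal P^l_x$ be the space of Taylor polynomials of order $l$ at $x$ of functions vanishing at $x$. We use charts from a fixed finite atlas, and $|P|$ denotes the largest coefficient of a polynomial $P$ in absolute value. Composition with $f$ defines an invertible map
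\[
T_l(x):\mathcal P^l_{fx}\to\mathcal P^l_x .
\]
The transposes $T_l^\tr$ form a bounded cocycle with bounded inverse. Ordered by degree, it is block triangular, and its diagonal blocks are the first $l$ symmetric powers of $Df$. By standard consequences of Oseledets' theorem \cite{arnold}, the spectrum of such a cocycle is the union of the spectra of its diagonal blocks, and the $i$th symmetric power has the $i$-fold sums as exponents. Hence $T_l^\tr$ has spectrum $\rho^l$.

\subsection{Delay Embeddings and Osculating Spaces}

Fix a lag $\tau\ge1$ and a dimension $d\ge m$, and put
\[
\Phi=(h,\ h\circ f^\tau,\ \dots,\ h\circ f^{(d-1)\tau}).
\]
Define $k\ge1$ and $r\ge0$ by
\begin{equation}
D_k\le d<D_{k+1},\qquad r=d-D_k .
\end{equation}
For $a\in\R^d$, let $g_{x,a}(y)=a\cdot(\Phi(y)-\Phi(x))$, and let $J_l(x)a\in\mathcal P^l_x$ be its Taylor polynomial. Our first hypothesis concerns the observable.

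\medskip\noindent\textbf{(H1)} For almost every $x$, the map $J_k(x)$ is onto, $J_{k+1}(x)$ is one-to-one, and $\Phi(y)\ne\Phi(x)$ for all $y\in K\setminus\{x\}$.
\medskip

For $d>m$, (H1) holds for prevalent $h$. Indeed, almost every $x$ is nonperiodic, so the $d$ points $f^{j\tau}x$ are distinct. Embed $M$ in a Euclidean space and add to $h$ a polynomial of large fixed degree. Hermite interpolation can then make $J_{k+1}(x)$ any linear map. Both rank conditions therefore hold for almost every added polynomial, and Fubini's theorem exchanges the two quantifiers. The last condition follows from Theorem 1.1 of \'Spiewak \cite{spiewak}. It gives, for $d>m$, prevalent $h$ and almost every $x$, a bound $\mathrm{dist}(x,y)\le C_x|\Phi(x)-\Phi(y)|$ for all $y\in K$.

For $l\le k$, the map $E_l(x)=J_l(x)^\tr$ is one-to-one. Its image $O_l(x)\subset\R^d$ is the osculating space, spanned by the derivatives of $\Phi$ at $x$ of orders $1$ to $l$. Define $R(x):O_k(x)\to O_k(fx)$ by
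\begin{equation}\label{R}
R(x)E_l(x)=E_l(fx)\,T_l(x)^\tr
\end{equation}
with $l=k$. The same equation then holds for all $l\le k$, since truncating a Taylor polynomial commutes with composition.

\subsection{Polynomials on Small Neighborhoods}

The second hypothesis says that $\mu$ does not concentrate near algebraic hypersurfaces. Here $B(x,t)$ is a ball in a chart.

\medskip\noindent\textbf{(H2)} For almost every $x$, all $q\ge1$, $\eta>0$ and $c\in(0,1)$, and all small $\eps$, every polynomial $P$ of degree at most $q$ satisfies
\[
\int_{B(x,c\eps)}\!P\Big(\frac{y-x}{\eps}\Big)^2d\mu(y)\ \ge\ \eps^{\eta}|P|^2\,\mu(B(x,\eps/c)).
\]

A dimension condition suffices. Conditions of this kind were used for linear fits by Mera and Mor\'an \cite{mm1,mm2}.

\begin{lemma}\label{dim}
If $\ln\mu(B(x,t))/\ln t\to\delta>m-1$ as $t\to0$ for almost every $x$, then (H2) holds.
\end{lemma}

\begin{proof}
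Let $|P|=1$ and $0<\theta\le1$, and put $Z=\{w\in[-1,1]^m:|P(w)|\le\theta^q\}$. The Remez inequality of Brudnyi and Ganzburg gives $\mathrm{vol}\,Z\le C\theta$. Vitushkin's bound says that $Z$ is covered by at most $C(\theta^{1-m}+\theta^{-m}\mathrm{vol}\,Z)$ balls of radius $\theta$. Both are stated in Ref.~\cite{yomdin}, with $C$ depending only on $m$ and $q$. So $C\theta^{1-m}$ balls suffice.

Put $\kappa=\delta-m+1$ and fix $0<\gamma<\kappa/2$. Let $G$ be the set of $y$ with $\mu(B(y,t))\le t^{\delta-\gamma}$ for all $t<t_0$. Almost every $x$ is a density point of $G$ for some $t_0$. For small $\eps$ we then have
\[
\mu(G\cap B(x,c\eps))\ge\eps^{\delta+\gamma},\qquad \mu(B(x,\eps/c))\le\eps^{\delta-\gamma}.
\]
Taking $\theta=\eps^{6\gamma/\kappa}$, the covering gives
\[
\mu(G\cap(x+\eps Z))\le C\theta^{1-m}(\theta\eps)^{\delta-\gamma}\le C\eps^{\delta+2\gamma}.
\]
The integral in (H2) is thus at least $\frac12\theta^{2q}\eps^{\delta+\gamma}$. Its ratio to $\mu(B(x,\eps/c))$ is at least $\frac12\eps^{2\gamma+12q\gamma/\kappa}$. Choose $\gamma$ small.
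\end{proof}

Lemma \ref{dim} covers every measure with a density. It also covers the Sinai--Ruelle--Bowen measures of chaotic surface diffeomorphisms, for which $\delta=1+\lambda_1/|\lambda_2|$ \cite{young}.

\section{The Sano--Sawada Algorithm}

Let $U_{x,\eps}=\{y\in K:|\Phi(y)-\Phi(x)|<\eps\}$. Let $\|\cdot\|_{x,\eps}$ be the $L^2$ norm for $\mu$ conditioned on this set. The fitted matrix $A_\eps(x)$ minimizes
\begin{equation}\label{fit}
\big\|\Phi\circ f-\Phi(fx)-A\,(\Phi-\Phi(x))\big\|_{x,\eps}.
\end{equation}
Equivalently, $g_{x,A_\eps^\tr b}$ is the orthogonal projection of $g_{fx,b}\circ f$ onto $\{g_{x,a}:a\in\R^d\}$, for every $b\in\R^d$.

A record of length $N$ gives matrices $A_{\eps,N}$, in which the empirical measure replaces $\mu$. For a generic orbit they tend to $A_\eps(x)$ as $N\to\infty$, provided the minimizer is unique and the boundary of $U_{x,\eps}$ has measure zero.

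Write $A^{(n)}(x)=A(f^{n-1}x)\cdots A(x)$ for any cocycle, and let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. The computed exponents are
\begin{equation}
\chi_j^{(n)}(x,\eps)=\tfrac1n\ln\sigma_j\big(A_\eps^{(n)}(x)\big).
\end{equation}
Gram--Schmidt iteration from a uniformly random frame gives the same numbers up to $O(1/n)$ in probability. When $\ln^+\|A_\eps\|$ is integrable, they converge almost everywhere as $n\to\infty$ to constants $\chi_j(\eps)$, the infinite-time exponents. We always write $\chi$ for computed exponents and $\lambda$ for true ones.

\section{Results}

\subsection{Dependence on the embedding dimension}

\begin{theorem}\label{one}
Assume (H1) and (H2).

(a) For almost every $x$, every $\eta>0$ and all small $\eps$, the matrix $A_\eps(x)$ is unique, and
\[
\|A_\eps(x)\|\le\eps^{-\eta},\qquad \big\|A_\eps(x)|_{O_k(x)}-R(x)\big\|\le\eps^{1-\eta}.
\]

(b) For $l\le k$ and $j\le D_l$, there are functions $\rho^{l,n}_j(x)$, converging in probability to $\rho^l_j$ as $n\to\infty$, such that almost everywhere
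\[
\liminf_{\eps\to0}\chi^{(n)}_j\ \ge\ \rho^{l,n}_j\ \ge\ \limsup_{\eps\to0}\chi^{(n)}_{j+d-D_l}.
\]
\end{theorem}

We abbreviate (b) as
\begin{equation}\label{inter}
\chi_j\ \ge\ \rho^l_j\ \ge\ \chi_{j+d-D_l}.
\end{equation}

\begin{proof}
(a) Constants may depend on $x$, and we may take $\eta<1$. By (H1), $\Phi$ is an immersion at $x$ and does not take the value $\Phi(x)$ elsewhere on the compact set $K$. So for some $c>0$ and all small $\eps$,
\begin{equation}\label{balls}
K\cap B(x,c\eps)\subset U_{x,\eps}\subset B(x,\eps/c).
\end{equation}
For $a\in\R^d$, split $J_{k+1}(x)a$ into homogeneous parts $p_1,\dots,p_{k+1}$. Taylor's theorem and (H2) give
\[
\|g_{x,a}\|_{x,\eps}\ge\eps^\eta\max_i\eps^i|p_i|-C|a|\eps^{k+2}.
\]
Since $J_{k+1}(x)$ is one-to-one, $|a|\le C\max_i|p_i|$. The last term can therefore be absorbed for small $\eps$:
\begin{equation}\label{coerc}
\|g_{x,a}\|_{x,\eps}\ge\tfrac12\eps^\eta\max_i\eps^i|p_i|.
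\end{equation}
In particular, the minimizer of (\ref{fit}) is unique.

Let $|b|=1$. Since $J_k(x)$ is onto, there is $a_0$ with $|a_0|\le C$ and
\[
J_k(x)a_0=T_k(x)J_k(fx)b .
\]
The function $g_{fx,b}\circ f-g_{x,a_0}$ is then $O(\eps^{k+1})$ on $U_{x,\eps}$. Its orthogonal projection is $g_{x,a}$ with $a=A_\eps^\tr b-a_0$. Projection does not increase the norm, so (\ref{coerc}) gives
\[
|p_i|\le C\eps^{k+1-i-\eta}\qquad(1\le i\le k+1).
\]
It follows that $|a|\le C\eps^{-\eta}$ and $|J_k(x)a|\le C\eps^{1-\eta}$. The first bound controls $\|A_\eps\|$. The second, transposed, reads
\[
\|A_\eps(x)E_k(x)-E_k(fx)T_k(x)^\tr\|\le C\eps^{1-\eta}.
\]
As $\eta$ is arbitrary, this proves (a).

(b) Fix $n$ and take $\eta<1/n$. On $O_k(x)$, the difference $A_\eps^{(n)}(x)-R^{(n)}(x)$ equals
\[
\sum_{i=0}^{n-1}A_\eps^{(n-1-i)}(f^{i+1}x)\,\big[A_\eps-R\big](f^ix)\,R^{(i)}(x).
\]
By (a) this is $O(\eps^{1-n\eta})$, which tends to zero. Put
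\[
\rho^{l,n}_j(x)=\tfrac1n\ln\sigma_j\big(R^{(n)}(x)|_{O_l(x)}\big).
\]
Any matrix $A$ and subspace $V$ of codimension $e$ satisfy $\sigma_j(A)\ge\sigma_j(A|_V)\ge\sigma_{j+e}(A)$. With $V=O_l(x)$, this gives the two inequalities.

By (\ref{R}), $R^{(n)}|_{O_l}$ differs from the $n$-step product of $T_l^\tr$ only by the factors $E_l(f^nx)$ and $E_l(x)^{-1}$. The distribution of $E_l(f^nx)$ does not depend on $n$. These factors therefore change $\frac1n\ln\sigma_j$ by a quantity that tends to zero in probability, and $\rho^{l,n}_j\to\rho^l_j$.
\end{proof}

\begin{corollary}\label{cor}
The following hold in the sense of Theorem \ref{one}(b).

(i) For every $d\ge m$ and $j\le m$, $\ \chi_j\ge\lambda_j\ge\chi_{j+d-m}$.

(ii) If $\lambda_1>0$ and $d\ge m(m+3)/2$, then $\chi_1\ge2\lambda_1$ and $\chi_2\ge\lambda_1$. Every chaotic system then appears hyperchaotic.

(iii) If $d=D_k$, the computed spectrum is exactly $\rho^k$. If also $m,k\ge2$ and $\lambda_1>0$, then
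\begin{equation}\label{peel}
\max(\lambda_2,0)=\chi_2-\frac{k-1}{k}\,\chi_1 .
\end{equation}
\end{corollary}

\begin{proof}
Take $l=1$, $2$ and $k$ in (\ref{inter}). For (\ref{peel}), the largest sum is $k\lambda_1$ and the next is $(k-1)\lambda_1+\max(\lambda_2,0)$.
\end{proof}

Reversing the time series replaces $f$ by $f^{-1}$ and preserves both hypotheses. At $d=D_k$ it therefore changes the sign of every computed exponent, and the test of Ref.~\cite{parlitz} accepts all the spurious ones.

\subsection{Dependence on the neighborhood size}

Theorem \ref{one} takes $\eps\to0$ before $n\to\infty$. A plateau plot uses the opposite order, since each point on it is a long-time exponent at fixed $\eps$. The next theorem treats that order.

\begin{theorem}\label{two}
Let $M$, $f$ and $h$ be real analytic, and let $\mu$ have a positive analytic density. Assume that $\Phi$ embeds $M$ and satisfies (H1). Then there are $\eps_0>0$, numbers $\chi^*_1\ge\dots\ge\chi^*_d$ in $[-\infty,\infty)$, and a set $X\subset(0,\eps_0)$ with
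\[
\int_X\frac{d\eps}{\eps}<\infty,
\]
such that $\chi_j(\eps)$ exists for $\eps\in(0,\eps_0)\setminus X$ and
\[
\lim_{\eps\to0,\ \eps\notin X}\chi_j(\eps)=\chi^*_j\qquad(1\le j\le d).
\]
The list $\chi^*$ contains all $D_k$ sums $\rho^k_j$, with multiplicity.
\end{theorem}

On a logarithmic $\eps$ axis, each finite $\chi^*_j$ thus has an infinitely long plateau, with interruptions of finite total length. The proof continues $\eps$ to complex values and uses the subharmonicity of Lyapunov exponents, a device due to Herman \cite{herman}. We need the following form of a classical fact about thin sets \cite{ransford}.

\begin{lemma}\label{thin}
If $u$ is subharmonic near $0\in\mathbb C$, or identically $-\infty$, then $u(\eps)\to u(0)$ as $\eps\downarrow0$ outside a set of finite measure $d\eps/\eps$.
\end{lemma}

\begin{proof}
Upper semicontinuity gives $\limsup u(\eps)\le u(0)$, so we may assume that $u(0)$ is finite. On a small disk, the Riesz decomposition is $u(z)=H(z)+\int\ln|z-w|\,d\omega(w)$, with $H$ harmonic and $\omega$ a finite positive measure. Finiteness of $u(0)$ makes $\ln|w|$ integrable. Since $|1-\eps/w|\ge|1-\eps/|w||$,
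\[
u(\eps)-u(0)\ge H(\eps)-H(0)-\Theta(\eps),
\]
where $\Theta(\eps)=\int\ln^-\big|1-\eps/|w|\big|\,d\omega(w)$ and $\ln^-=\max(-\ln,0)$. By Tonelli's theorem,
\[
\int_0^\infty\Theta(\eps)\frac{d\eps}{\eps}=\omega(\mathbb C)\int_0^2\ln^-|1-s|\,\frac{ds}{s}<\infty .
\]
Choose $\eps_i\downarrow0$ with $\int_0^{\eps_i}\Theta\,d\eps/\eps\le4^{-i}$. The sets $\{\eps<\eps_i:\Theta(\eps)>2^{-i}\}$ have measure at most $2^{-i}$, and $\Theta(\eps)\to0$ outside their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Step 1: round neighborhoods.} Cover $M$ by finitely many compact cubes inside analytic charts, and assign each $x$ to the first cube containing it. Write $\Phi(x+v)-\Phi(x)=Fv$, where $F=\int_0^1D\Phi(x+sv)\,ds$. Then $w=(F^\tr F)^{1/2}v$ is an analytic coordinate near $v=0$, and
\[
|w|=|\Phi(x+v)-\Phi(x)|.
\]
Let $y=\psi_x(w)$ be the inverse coordinate map and $p_x(w)$ the density of $\mu$ in this coordinate. Since $\Phi$ is an embedding, $U_{x,\eps}=\psi_x(\eps\mathbb B)$ for all $x$ and all small $\eps$, where $\mathbb B$ is the unit ball of $\R^m$. The functions $\Phi\circ\psi_x$, $\Phi\circ f\circ\psi_x$ and $p_x$ are jointly analytic in $(x,w)$ near each cube. By compactness, they extend in $w$ to uniformly bounded holomorphic functions on a complex ball independent of $x$.

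\emph{Step 2: a ratio of holomorphic functions.} Let $\gamma$ and $\gamma'$ be lists of $d$ holomorphic functions vanishing at $w=0$. For small complex $z$, put
\[
[\gamma,\gamma'](z)=\det\Big(\int_{\mathbb B}\gamma_i(zw)\gamma_j'(zw)p_x(zw)\,dw\Big)_{ij}.
\]
Andr\'eief's identity, the integral form of the Cauchy--Binet formula, rewrites this as
\[
\frac1{d!}\int_{\mathbb B^d}\det\big(\gamma_i(zw_l)\big)\det\big(\gamma'_j(zw_l)\big)\prod_{l=1}^dp_x(zw_l)\,dw_l .
\]
Expanding in Taylor series gives
\[
\det\big(\gamma_i(zw_l)\big)=\sum_Sz^{|S|}\,c_S\,\det(w_l^\alpha)_{\alpha\in S,\,l\le d}.
\]
Here $S$ runs over sets of $d$ nonzero multi-indices, $|S|$ is their total degree, and $c_S$ is the corresponding minor of the Taylor coefficients of $\gamma$. Let $W$ be the least value of $|S|$. It is attained exactly when $S$ consists of all multi-indices of degree at most $k$ and $r$ of degree $k+1$. In particular, $z^{-2W}[\gamma,\gamma'](z)$ is holomorphic at $z=0$.

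Now take $\gamma_i=\Phi_i\circ\psi_x-\Phi_i(x)$, and define
\[
\Delta_z(x)=z^{-2W}[\gamma,\gamma](z).
\]
Define the matrix entry $Y_z(x)_{ij}$ in the same way, with the $j$th member of the second list replaced by $\Phi_i\circ f\circ\psi_x-\Phi_i(fx)$. Both $\Delta_z$ and $Y_z$ are holomorphic on a fixed disk. By the maximum principle they are bounded there, uniformly in $x$. Cramer's rule for the normal equations of (\ref{fit}) gives
\begin{equation}\label{cramer}
A_\eps(x)=Y_\eps(x)/\Delta_\eps(x)
\end{equation}
whenever the denominator is nonzero.

At $z=0$,
\[
\Delta_0(x)=\frac{p_x(0)^d}{d!}\int_{\mathbb B^d}\Big(\sum_{|S|=W}c_S\det(w_l^\alpha)\Big)^2 .
\]
By (H1), the coefficient vectors of degree at most $k$ are independent, and those of degree at most $k+1$ span $\R^d$. So some $c_S$ with $|S|=W$ is nonzero. The polynomials $\det(w_l^\alpha)$ for different $S$ share no monomial. Hence $\Delta_0>0$ almost everywhere. Since $\Delta_0$ is analytic near each cube, $\ln\Delta_0$ is integrable. This is the only control we need near the points where $J_k$ loses rank.

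\emph{Step 3: subharmonicity.} Define
\begin{align*}
v(z)&=\int\ln|\Delta_z|\,d\mu,\\
u_j(z)&=\lim_{n\to\infty}\frac1n\int\ln\big\|{\textstyle\bigwedge^j}Y_z^{(n)}\big\|\,d\mu .
\end{align*}
The integrands are subharmonic in $z$ and bounded above uniformly in $x$. By subadditivity, the limit is decreasing along powers of two. So $v$ and each $u_j$ are subharmonic or identically $-\infty$. Step 2 gives $v(0)>-\infty$.

Use (\ref{cramer}) to define $A_0$ as well. Whenever $\eps\ge0$ and $v(\eps)$ is finite, $\ln^+\|A_\eps\|$ is integrable, and the theorems of Kingman and Birkhoff give
\[
\chi_1(\eps)+\dots+\chi_j(\eps)=u_j(\eps)-j\,v(\eps).
\]
Put $\chi^*_j=\chi_j(0)$. Apply Lemma \ref{thin} to $v,u_1,\dots,u_d$, and let $X$ be the union of the exceptional sets. Outside $X$, $v(\eps)$ is finite for small $\eps$ and all the partial sums converge. Taking differences proves convergence of the exponents up to and including the first one with limit $-\infty$, if there is one. Any later exponents are no larger and also tend to $-\infty$.

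\emph{Step 4: the limit.} Almost everywhere $A_\eps\to A_0$. Lemma \ref{dim} and Theorem \ref{one}(a) then show that $A_0=R$ on $O_k$. By Oseledets' theorem, every nonzero $\xi\in O_k(x)$ has a growth rate under $A_0$. Evaluate it along the return times of $x$ to a set of positive measure on which $E_k$ and its inverse are bounded. By (\ref{R}), it equals the growth rate of $E_k(x)^{-1}\xi$ under $T_k^\tr$. The Oseledets filtration of $A_0$ thus induces that of $T_k^\tr$ on $O_k(x)$. Each $\rho^k_j$ is therefore an exponent of $A_0$, with at least the same multiplicity.
\end{proof}

As an example, take a hyperbolic automorphism of the two-torus with exponents $\pm\lambda$, and $d\ge5$. By Takens' theorem \cite{takens} and Section III\,B, a dense set of trigonometric polynomials $h$ satisfies the hypotheses. The computed spectrum then has plateaus at $2\lambda,\lambda,0,-\lambda,-2\lambda$. Three of these five values are spurious, and all five persist as $d$ grows.

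\subsection{Spectra of explicit systems}

The preceding theorems leave $r$ exponents undetermined. We now show that these can be any $r$ of the sums of order $k+1$, chosen consistently as $d$ grows. The result holds at fixed $\eps$ and for finite records.

\begin{theorem}\label{three}
Let $m\ge2$ and $\lambda_1>0>\lambda_2\ge\dots\ge\lambda_m$. Fix $\tau\ge1$, $d_*\ge m$ and $\eta>0$. List the nonzero multi-indices $\alpha^1,\alpha^2,\dots$ in any order of nondecreasing degree. Then there is a system $(f,\mu)$ with spectrum $\lambda$ that satisfies (H2), and a nonempty open set of observables $h$, with the following property.

For each such $h$ and each $m\le d\le d_*$, (H1) holds, and for all small $\eps$ the exponents $\chi_j(\eps)$ are within $\eta$ of the decreasing rearrangement of
\[
\alpha^1\cdot\lambda,\ \dots,\ \alpha^d\cdot\lambda .
\]
For each such $\eps$ and almost every orbit, the same holds for the exponents computed from $A_{\eps,N}$ over a record of length $N$, for all large $N$.
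\end{theorem}

\begin{proof}
\emph{Step 1: the dynamics.} Let $L=\mathrm{diag}(e^{\lambda_i})$. Choose an integer $p>d_*\tau$ with $e^{p\lambda_1}>2^{m-1}$ and $e^{p\lambda_2}<1/2$. In $[0,1]$, choose disjoint closed intervals $I_\beta$ of length $e^{-p\lambda_1}$, indexed by $\beta=(\beta_2,\dots,\beta_m)\in\{0,1\}^{m-1}$. For each $i\ge2$, choose two disjoint closed intervals $I^i_0,I^i_1$ of length $e^{p\lambda_i}$. Map
\[
I_\beta\times[0,1]^{m-1}\quad\text{onto}\quad[0,1]\times\prod_{i\ge2}I^i_{\beta_i}
\]
affinely, with derivative $L^p$. This is a horseshoe. Its invariant set $K_0$ is a product of self-similar Cantor sets, and its uniform Bernoulli measure is the product of their natural measures.

Place translates $K_t$ of $L^tK_0$ far apart, for $0\le t<p$, and let $K$ be their union. Let $f$ map each level to the next with derivative $L$, the last level returning to $K_0$ so that $f^p$ is the horseshoe map. These maps send disjoint boxes to disjoint boxes and preserve orientation. They therefore extend to a diffeomorphism of the sphere $S^m$. The average $\mu$ of the Bernoulli measure over the levels is ergodic. Since $Df=L$ near $K$, its spectrum is $\lambda$.

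\emph{Step 2: a uniform form of (H2).} Fix $c$ and $q$. For $x\in K$ and small $\eps$, self-similarity provides a product grid of $(q+1)^m$ points of $K\cap B(x,c\eps/2)$ with spacings at least $c'\eps$. By Lagrange interpolation in each variable, $|P((y-x)/\eps)|\ge c''|P|$ at one of the grid points. Partition $K$ into products of Cantor cylinders whose sides are a small fixed multiple of $\eps$, up to bounded factors. Half of the last bound then holds throughout the cell containing that grid point. Each cell carries at least a fixed fraction of $\mu(B(x,\eps/c))$. This proves (H2). Under (\ref{balls}) it gives
\begin{equation}\label{unif}
\big\|P((\cdot-x)/\eps)\big\|_{x,\eps}\ge c_1|P|,
\end{equation}
with $c_1>0$ independent of $x$ and $\eps$.

For fixed $\eps$ there are finitely many cells. By Birkhoff's theorem, their empirical frequencies are eventually within a factor of two of their measures. So (\ref{unif}) also holds for the empirical measure when $N$ is large, after decreasing $c_1$. The remaining steps apply to either measure.

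\emph{Step 3: the observable.} Choose numbers $b_i(t)$, for $i\le d_*$ and $t\in\mathbb Z/p\mathbb Z$, so that every leading principal minor of each matrix
\[
H(t)_{ij}=b_i(t+j\tau)\,e^{j\tau\,\alpha^i\cdot\lambda}\quad(1\le i\le d_*,\ 0\le j<d_*)
\]
is nonzero. A generic choice works, because the levels $t+j\tau$ are distinct. For small $s>0$, put $s_i=s^{\max(i-m,0)}$ and
\[
\pi_t(v)=\sum_{i\le d_*}s_i\,b_i(t)\,v^{\alpha^i}.
\]
Partition $K$ into finitely many small pieces $Q$, each open and closed in $K$ and contained in one level $K_t$. Near $Q$, set $h(y)=\kappa_Q+\pi_t(y-x_Q)$ with $x_Q\in Q$, and extend $h$ smoothly. Choose the constants $\kappa_Q$ so that the sets $h(Q)$ are disjoint.

As the pieces shrink, the Taylor coefficients of $h\circ f^{j\tau}$ at $x\in K_t$ converge uniformly to those of $\pi_{t+j\tau}(L^{j\tau}v)$. These are $s_iH(t)_{ij}$ at $v^{\alpha^i}$ for $i\le d_*$, and zero at all other nonconstant monomials. The linear coefficients have rank $m$ and do not depend on $s$.

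Suppose that $x,y\in K$ and $\Phi(x)=\Phi(y)$. Then $f^{j\tau}x$ and $f^{j\tau}y$ lie in the same piece for each $j<d$. For small pieces it follows that
\[
0=\Phi(y)-\Phi(x)=(D\Phi(x)+o(1))(y-x),
\]
and so $y=x$. Thus $\Phi$ is one-to-one on $K$ and an immersion at each point of $K$. For small $\eps$, (\ref{balls}) holds uniformly in $x$, with $c$ independent of $s$. These properties, and the closeness of the Taylor coefficients, persist for all nearby $h$. This gives the open set.

\emph{Step 4: the fitted matrices.} Fix $d$ and put $q=|\alpha^d|$. Let $\Gamma_1(x)$ be the $d\times d$ matrix of Taylor coefficients of $\Phi$ at the monomials $\alpha^1,\dots,\alpha^d$, with one row per monomial. Let $\Gamma_2(x)$ hold the remaining rows of degree at most $q$. All of these have degree exactly $q$.

For the limiting coefficients of Step 3, $\Gamma_1$ is invertible and $\Gamma_2\Gamma_1^{-1}=O(s)$, because $s_{i'}/s_i\le s$ whenever $i\le d<i'$. Both facts hold for $h$ once the pieces and the perturbation are small enough, given $s$. Invertibility of $\Gamma_1$ completes the verification of (H1). The space $\{g_{x,a}\}$ then has a basis
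\[
e_{x,i}(v)=v^{\alpha^i}+\zeta_{x,i}(v)+O(|v|^{q+1}),\qquad i\le d,
\]
where $\zeta_{x,i}$ is homogeneous of degree $q$, has coefficients $O(s)$, and contains none of $v^{\alpha^1},\dots,v^{\alpha^d}$. The constant in $O(s)$ is independent of $s$, while the remainder depends on $h$.

Since $f(x+v)=fx+Lv$, for small $\eps$ we obtain
\[
\big|e_{fx,i}\circ f-e^{\alpha^i\cdot\lambda}e_{x,i}\big|\le Cs\,\eps^q\quad\text{on }U_{x,\eps}.
\]
Write the orthogonal projection of this difference as $\sum_{i'}a_{i'}e_{x,i'}$. By (\ref{unif}), after absorbing the remainder as in (\ref{coerc}), its norm is at least $\frac12c_1\max_{i'}|a_{i'}|\eps^{|\alpha^{i'}|}$. Since $|\alpha^{i'}|\le q$, every $a_{i'}$ is $O(s)$. Hence, uniformly on $K$,
\begin{equation}\label{near}
A_\eps(x)=\Gamma_1(fx)^\tr\,(\Lambda+O(s))\,\big(\Gamma_1(x)^\tr\big)^{-1},
\end{equation}
where $\Lambda=\mathrm{diag}(e^{\alpha^i\cdot\lambda})$. The same formula holds for $A_{\eps,N}$.

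\emph{Step 5: the products.} The factors $\Gamma_1$ in (\ref{near}) telescope along an orbit, and they and their inverses are bounded. It remains to treat an arbitrary product of $n$ matrices of the form $\Lambda+O(s)$.

Let $e^\rho$ be the $j$th largest diagonal entry of $\Lambda$. Split vectors as $(\xi',\xi'')$, where $\xi'$ collects the coordinates whose entries are at least $e^\rho$. For small $s$, every factor preserves the cone $|\xi''|\le|\xi'|$, and in that cone it multiplies $|\xi'|$ by at least $e^\rho-Cs$. The cone contains a subspace of dimension at least $j$. The product therefore has $\sigma_j\ge(e^\rho-Cs)^n$. The same argument for the inverse product gives $\sigma_j\le(e^\rho+Cs)^n$. Choosing $s$ small finishes the proof.
\end{proof}

\begin{table*}[t]
\caption{\label{tab}Two three-dimensional systems from Theorem \ref{three}, each with one positive exponent. At dimension $d$, the computed spectrum consists of the true spectrum and the added exponents up to that column, to any prescribed accuracy. Units are $\mathrm{s}^{-1}$. The entries follow from the theorem and are not simulation results.}
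\begin{ruledtabular}
\begin{tabular}{ccccccc}
System & True spectrum & $d=4$ & $d=5$ & $d=6$ & $d=7$ & $d=8$\\
\colrule
A & $0.860,\ -0.471,\ -2.980$ & $\lambda_1+\lambda_2=0.389$ & $\lambda_2+\lambda_3=-3.451$ & $2\lambda_2=-0.942$ & $\lambda_1+\lambda_3=-2.120$ & $2\lambda_1=1.720$\\
B & $1.0,\ -0.2,\ -0.8$ & $\lambda_1+\lambda_3=0.2$ & $2\lambda_3=-1.6$ & $\lambda_2+\lambda_3=-1.0$ & $2\lambda_2=-0.4$ & $\lambda_1+\lambda_2=0.8$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The exponents per iteration are arbitrary, so Theorem \ref{three} applies at any sampling rate and lag. Table \ref{tab} gives two instances.

For system A, the algorithm returns the same two positive exponents for $d=4,5,6,7$. Further negative exponents appear as $d$ grows, and a third positive one appears at $d=8$. Every exponent is flat in $\eps$, to the prescribed accuracy. At $d=7$,
\[
(\chi_1,\chi_2,\chi_7)=(0.860,\ 0.389,\ -3.451)\ \mathrm{s}^{-1}.
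\]
These are the values reported in Ref.~\cite{tm}, and here the last two are spurious. (The nine values of the lowest exponent tabulated there average to $-3.541$. Taking $\lambda_3=-3.070$ reproduces that figure instead.)

System B preserves volume near its invariant set. At $d=7$ it shows two positive exponents, with $\chi_1+\chi_2+\chi_7=-0.4$ and a total sum of $-2.8$.

The invariant sets of both systems are chaotic saddles. They test the inference and are not proposed as models of the worm.

\section{Discussion}

\subsection{Hyperchaos}

Corollary \ref{cor}(i) gives a criterion that does not require sorting true exponents from spurious ones. If $2\le m_0\le m\le d$, then, in the limit of Theorem \ref{one},
\begin{equation}\label{test}
\chi_{d-m_0+2}>0\quad\Longrightarrow\quad\lambda_2>0 .
\end{equation}
Conversely, $\chi_2\le0$ excludes hyperchaos.

The index in (\ref{test}) cannot be lowered when $m_0=m<d\le2m$. To see this, take $\lambda_1>|\lambda_m|$ in Theorem \ref{three} and list the $m$ sums $\lambda_1+\lambda_i$ first among those of order two. A system with one positive exponent then shows $d-m+1$ of them.

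Reference~\cite{tm} assumes $m\ge4$. At $d=7$, criterion (\ref{test}) then asks for five positive exponents, and two were found. Their argument also uses the presence of both exponents at $d=4$. If $m=4$ exactly, and our hypotheses hold at $d=4$, Corollary \ref{cor} confirms that all four exponents computed there are genuine. However, the false-neighbor dimension of 4 does not by itself establish $m=4$. For example, no closed three-manifold embeds in $\R^3$.

Two further observations indicate that the recordings may lie outside the regime in which computed exponents are exact. First, a flow has a zero exponent, which must appear when $d=m=4$, whereas Ref.~\cite{tm} finds a near-zero exponent only from $d=6$. Second, Corollary \ref{cor} requires $\chi_1\ge\lambda_1$, whereas the direct estimate of $\lambda_1$ quoted there is $1.25\ \mathrm{s}^{-1}$, above $\chi_1=0.860\ \mathrm{s}^{-1}$. The results of Refs.~\cite{ahamed,kawano} rest on different data and procedures, and we make no claim about them.

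\subsection{Dissipativity}

Summing Corollary \ref{cor}(i) over $j$ gives
\begin{equation}\label{sum}
\sum_{j=d-m+1}^{d}\chi_j\ \le\ \sum_{i=1}^m\lambda_i\ \le\ \sum_{j=1}^m\chi_j .
\end{equation}
Dissipativity therefore follows when the $m$ \emph{largest} computed exponents have a negative sum. The most negative computed exponent bounds $\lambda_m$ only from below. In particular, $\chi_1+\chi_2+\chi_d$ is not an upper bound for the true sum when $d>m$, as system B shows. Applying (\ref{sum}) to the worm requires $m$ and the intermediate exponents, which are not tabulated in Ref.~\cite{tm}.

\section{Conclusion}

We have shown that the Sano--Sawada exponents interlace sums of the true exponents in every embedding dimension $d\ge m$, extending the low-dimensional formulas of Sauer, Tempkin and Yorke. For analytic volume-preserving systems, the infinite-time exponents converge to a list containing those sums, outside a set of radii of finite logarithmic length. Stability in $d$ and $\eps$ does not distinguish genuine exponents from spurious ones, and a system with one positive exponent reproduces the three values reported for swimming \textit{C. elegans}. Criteria (\ref{test}) and (\ref{sum}) remain valid in the presence of spurious exponents.

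All of these results concern noise-free data. For general fractal attractors they take $\eps\to0$ before the long-time limit, and exchanging those limits remains open. For the worm, the quantity most needed is an independent determination of $m$.

\end{document}
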